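\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title[Landau's theorem for Brauer character degrees]
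{Landau's theorem for multiplicities\\ of Brauer character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Moret\'o and Craven proved that the order of a finite group is bounded in
terms of the largest multiplicity of its character degrees. We prove a
modular form of their theorem. Let $G$ be a finite group with $\bO_p(G)=1$
and at most $m$ irreducible $p$-Brauer characters of each degree. Suppose
that $G$ is $p$-solvable, or that $p$ is large in terms of $m$ and $G$ has no
composition factor of Lie type in characteristic $p$. Then $G/\bF(G)$ has a
normal metabelian $p$-subgroup whose index is bounded in terms of $m$ alone.
This answers a question of Moret\'o and Nguyen for these groups. The proof
uses a construction of large families of $p$-cores with the same hook
lengths. For fixed $p$, we also determine the statement about primes that is
equivalent to a bound on $|G|$ itself.
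\end{abstract}

\maketitle

\section{Introduction and statement of results}

By a theorem of E.~Landau~\cite{Landau}, only finitely many finite groups
have a given number of irreducible characters. Much less information is
actually needed: the order of a finite group is bounded in terms of the
largest number of its irreducible characters that share a degree.
A.~Jaikin-Zapirain~\cite{Jaikin} proved this for solvable groups.
A.~Moret\'o~\cite{Moreto} reduced the general case to the symmetric groups,
and D.\,A.~Craven~\cite{Craven} settled those.

A.~Moret\'o and H.\,N.~Nguyen~\cite{MN} studied Landau's theorem in
characteristic $p$. Write $\bF(G)$ for the Fitting subgroup and
$\bO_\infty(G)$ for the solvable radical of a finite group $G$. They showed
that if $\bO_p(G)=1$ and $G$ has $k$ irreducible $p$-Brauer characters, then
$|G/\bO_\infty(G)|$ and $|G/\bF(G)|_{p'}$ are bounded in terms of $k$ and $p$,
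and $\bO_\infty(G)/\bF(G)$ has a normal metabelian subgroup of bounded index.
In \cite[Question~9.2]{MN} they asked whether the first and the last of these
conclusions survive when $k$ is replaced by
\[
M_p(G)=\max_{d}\,|\{\varphi\in\IBr_p(G):\varphi(1)=d\}|,
\]
or by the largest multiplicity of a $p$-regular class size.

Our first result gives all three conclusions in terms of $M_p(G)$, with a
bound that does not depend on $p$.

\begin{theorem}\label{A}
For every positive integer $m$ there are numbers $p_0(m)$ and $f(m)$ with the
following property. Let $p$ be a prime and $G$ a finite group with
$\bO_p(G)=1$ and $M_p(G)\le m$. Assume that either
\begin{enumerate}
\item[(i)] $G$ is $p$-solvable; or
\item[(ii)] $p\ge p_0(m)$ and no composition factor of $G$ is of Lie type in
characteristic $p$.
\end{enumerate}
Then $G/\bF(G)$ has a normal metabelian $p$-subgroup of index at most $f(m)$.
\end{theorem}

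The exclusion in (ii) cannot be dropped, since for $p\ge5$ the irreducible
$p$-Brauer characters of $\PSL_2(p)$ have the distinct degrees $1,3,\dots,p$.
If there are infinitely many Fermat primes, then ``metabelian'' cannot be
replaced by ``abelian'', and the number of Brauer characters is not bounded in
terms of $m$; see Section~\ref{examples}.

If the bound may depend on $p$, then every prime can be treated and only two
kinds of composition factors need to be restricted.

\begin{theorem}\label{B}
Let $p$ be a prime and $G$ a finite group with $\bO_p(G)=1$ and
$M_p(G)\le m$. Assume that the alternating composition factors of $G$ have
degree at most $\rho$, and that its classical composition factors in
characteristic $p$ have rank at most $\rho$. Then $G/\bF(G)$ has a normal
metabelian $p$-subgroup whose index is bounded in terms of $p$, $m$ and
$\rho$.
\end{theorem}

As observed in~\cite{MN}, Frobenius groups attached to Fermat primes stand in
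the way of a bound on $|G|$. For the groups in Theorem~\ref{B}, primes of this
kind are the only obstacle.

\begin{theorem}\label{C}
For a prime $p$, the following are equivalent.
\begin{enumerate}
\item[(i)] For all $m$ and $\rho$, only finitely many groups satisfy the
hypotheses of Theorem~\ref{B}.
\item[(ii)] For every positive integer $c$, there are only finitely many
primes of the form $cp^a+1$.
\end{enumerate}
\end{theorem}

To handle the alternating groups in Theorem~\ref{A} we need many characters of
$\Sy_n$ of equal degree that stay irreducible modulo $p$. Craven found many
partitions of $n$ with the same hook lengths. We show that such partitions can
be found among the cores.

\begin{theorem}\label{D}
Let $j\ge0$, $t\ge 250\cdot5^j$ and $n\ge2000\cdot25^j$ be integers. Then
there are $2^j$ distinct $t$-core partitions of $n$ with the same multiset of
hook lengths.
\end{theorem}

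These results do not settle \cite[Question~9.2]{MN} completely. For Brauer
degrees, we leave open the groups involving large alternating groups when $p$
is small compared with $m$, and those involving classical groups of large rank
in characteristic $p$. For class sizes we prove only a conditional negative
result: the metabelian conclusion fails if there are infinitely many Fermat
primes (Proposition~\ref{fermat}).

Section~\ref{prelim} collects the tools that we use. Theorem~\ref{D} is proved
in Section~\ref{alternating}, and the groups of Lie type are treated in
Section~\ref{lie}. In Section~\ref{radical} we bound the index of the solvable
radical. The plan of these last two sections, which compares a number of
characters with a number of divisors, comes from the ordinary
case~\cite{Jaikin,Moreto}. Section~\ref{solvable} deals with solvable groups
and, like~\cite{MN}, starts from a theorem of S.\,M.~Seager. Theorems~\ref{A},
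\ref{B} and~\ref{C} are deduced in Section~\ref{proofs}, using the
classification of finite simple groups. Section~\ref{examples} contains
examples and questions.

\section{Preliminaries}\label{prelim}

All groups are finite, and $\IBr(G)=\IBr_p(G)$. A quantity is
\emph{$m$-bounded} if it is bounded above by a function of $m$ alone; such a
bound never depends on $p$. We use the Clifford theory of Brauer characters as
presented in \cite[Chapter~8]{Navarro}.

\begin{lemma}\label{normal}
Let $N\trianglelefteq G$ have index $t$. Then $M_p(G/N)\le M_p(G)$ and
$M_p(N)\le t^2M_p(G)$. In particular, $|N|_{p'}\le t^2M_p(G)$ if $N$ is
abelian.
\end{lemma}

\begin{proof}
The first inequality follows by inflation. If $\varphi\in\IBr(G)$ lies over a
member of $\IBr(N)$ of degree $d$, then $\varphi(1)\in\{d,2d,\dots,td\}$. So
there are at most $tM_p(G)$ such $\varphi$, and each lies over at most $t$
members of $\IBr(N)$.
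\end{proof}

\begin{lemma}\label{orbits}
Let $H$ act on an abelian $p'$-group $V$. Then $H$ has at most
$M_p(V\rtimes H)$ orbits of each size on $\Irr(V)$.
\end{lemma}

\begin{proof}
Each $\lambda\in\Irr(V)$ extends to $V\rtimes H_\lambda$. The extension induces
to an irreducible Brauer character of degree $|H:H_\lambda|$, which determines
the orbit of $\lambda$.
\end{proof}

The next two lemmas are quoted results.

\begin{lemma}[Babai and Pyber \cite{BP}]\label{BP}
For every $n_0$ there is $c>0$ such that a permutation group of degree $t$
with no composition factor $\Al_n$, $n>n_0$, has at least $2^{ct}$ orbits on
the subsets of its domain.
\end{lemma}

\begin{lemma}\label{seager}
Let $r$ be a prime, $q=r^a$, and $X$ a solvable primitive irreducible linear
group on $W=\FF_r^a$.
\begin{enumerate}
\item[(i)] We have $|X|\le q^{9/4}$.
\item[(ii)] Apart from finitely many values of $q$, either $X$ is conjugate to
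a subgroup of $\GaL_1(q)$, or $X$ has at least $\sqrt q/(12a)$ orbits on $W$.
\end{enumerate}
Moreover, a solvable permutation group of degree $l$ has order at most $3^l$.
\end{lemma}

\begin{proof}
Part (ii) is Seager's theorem \cite[Theorem~1]{Seager}. The two order bounds
are due to P\'alfy and Wolf and to Dixon; see \cite[\S3]{MW}.
\end{proof}

Let $d(x)$ denote the number of divisors of $x$. We use the standard estimates
$d(x)\le2\sqrt x$ and $d(x)=x^{o(1)}$, together with the following.

\begin{lemma}\label{numbers}
Let $p\ne r$ be primes and $q=r^a$.
\begin{enumerate}
\item[(i)] For a fixed positive integer $b$, we have $d(b^t\,t!)=2^{o(t)}$.
\item[(ii)] If $p\mid a$, then $(q-1)_{p'}\ge(\sqrt q-1)/a$.
\item[(iii)] For fixed $p$ and $r$, $(r^a-1)_{p'}\to\infty$ as $a\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $d(b^t\,t!)\le d(b^t)d(t!)$, and $d(b^t)$ is polynomial in $t$. The
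exponent of a prime $\ell$ in $t!$ is at most $t/(\ell-1)$. So the primes below
$t/\log^2t$ contribute $O(t/\log t)$ to $\log d(t!)$, and the $O(t/\log t)$
other primes contribute $O(\log\log t)$ each.

(ii) Write $q=x^p$. If $p$ is odd, then $p^2$ does not divide
$(x^p-1)/(x-1)$, so $(q-1)_{p'}\ge x^{p-1}/p$. If $p=2$, then one of $x\pm1$ is
twice an odd number, so $(q-1)_{2'}\ge(x-1)/2$.

(iii) This is contained in \cite[Lemma~2.5]{MN}.
\end{proof}

\section{Brauer characters of the alternating groups}\label{alternating}

We encode partitions by Laurent polynomials and multiply these polynomials.
Reversing one factor of a product preserves its autocorrelation. This is the
usual way of producing homometric sets~\cite{RS}, and here it takes the place
of Craven's enveloping partitions.

For $S\subseteq\ZZ$ write $S(x)=\sum_{s\in S}x^s$. For a partition $\lambda$
put
\[
S_\lambda=\{\lambda_i-i:i\ge1\},\qquad F_\lambda(x)=(x-1)S_\lambda(x).
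\]
Then $F_\lambda$ is a Laurent polynomial that determines $\lambda$. Its largest
exponent is $\lambda_1$, and its smallest exponent is minus the number of parts.
We have $F_\emptyset=1$, and adding a box of content $c$ replaces the element
$c-1$ of $S_\lambda$ by $c$. Hence
$F_\lambda=1+(x-1)^2\sum x^{c-1}$, summed over the boxes, and so
\begin{equation}\label{derivatives}
F_\lambda(1)=1,\qquad F'_\lambda(1)=0,\qquad F''_\lambda(1)=2|\lambda|.
\end{equation}
In particular, $F_\nu=F_\lambda F_\mu$ implies $|\nu|=|\lambda|+|\mu|$.

Suppose that $S\subseteq\ZZ$ is bounded above and contains all sufficiently
negative integers. Then $S=k+S_\lambda$ for some $k$ and $\lambda$, and $k$ is
the derivative of $(x-1)S(x)$ at $1$.

If the diagram of $\mu$ fits in a $D\times D$ square, then $S_\mu$ contains
every integer less than $-D$ and only integers less than $D$. Therefore
\begin{equation}\label{nested}
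a+S_\mu\subseteq b+S_\mu\quad\text{whenever } b-a\ge2D.
\end{equation}

\begin{lemma}\label{hooks}
The product $F_\lambda(x)F_\lambda(x^{-1})$ determines the multiset of hook
lengths of $\lambda$.
\end{lemma}

\begin{proof}
The number $n_h$ of hooks of length $h$ is the number of $s\in S_\lambda$ with
$s-h\notin S_\lambda$. Consider
\[
E(x)=(1+x+\dots+x^{h-1})F_\lambda(x)=(x^h-1)S_\lambda(x).
\]
Its coefficients lie in $\{0,\pm1\}$, exactly $n_h$ of them equal $-1$, and
their sum is $h$. So the constant term of $E(x)E(x^{-1})$ is $2n_h+h$.
\end{proof}

\begin{lemma}\label{cluster}
For each $j\ge0$ there are $2^j$ partitions $\mu$ that fit in a
$5^j\times5^j$ square and have the same product $F_\mu(x)F_\mu(x^{-1})$.
\end{lemma}

\begin{proof}
For $j=0$ take the empty partition. Suppose that we have such a family for
$j$. Put $D=5^j$ and
\[
R_{a,b}(x)=x^a-x^{a-b}+x^{-b},\qquad(a,b)\in\{(2D,4D),(4D,2D)\}.
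\]
Note that $R_{a,b}(1)=1$, $R_{a,b}'(1)=0$ and $R_{b,a}(x)=R_{a,b}(x^{-1})$.

Let $\mu$ be in the family. By \eqref{nested},
$-b+S_\mu\subseteq a-b+S_\mu\subseteq a+S_\mu$. Hence
$R_{a,b}(x)S_\mu(x)=S(x)$ for a set $S$ that is bounded above and contains all
sufficiently negative integers. Since $R_{a,b}F_\mu$ has derivative $0$ at $1$,
it equals $F_\nu$ for a partition $\nu$. This partition fits in a $5D\times5D$
square, and $F_\nu(x)F_\nu(x^{-1})$ depends neither on $\mu$ nor on $(a,b)$.
Finally, $\nu_1=a+\mu_1$ with $0\le\mu_1\le D$. So $\nu$ determines $(a,b)$,
and then also $\mu$.
\end{proof}

Fix $t\ge2$. Call $B\subseteq\ZZ$ \emph{balanced} if it is a complete set of
residues modulo $t$ whose sum is $t(t-1)/2$. For such a $B$, the set
$S=\{b-it:b\in B,\ i\ge1\}$ satisfies $(x^t-1)S(x)=B(x)$. Differentiating at
$1$ shows that $S=S_\lambda$ for a partition $\lambda=\lambda(B)$. Thus
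\[
B(x)=(1+x+\dots+x^{t-1})F_{\lambda(B)}(x).
\]
As $S-t\subseteq S$, the partition $\lambda(B)$ is a $t$-core. Applying
$(x\frac{d}{dx})^2$ at $x=1$ and using \eqref{derivatives}, we obtain the
familiar quadratic formula for its size (compare~\cite{GKS}):
\begin{equation}\label{size}
|\lambda(B)|=\frac1{2t}\Bigl(\sum_{b\in B}b^2-\sum_{i=0}^{t-1}i^2\Bigr).
\end{equation}
Below, intervals consist of integers, and the length of an interval is its
number of elements.

\begin{lemma}\label{product}
Let $B$ be balanced and a disjoint union of intervals of length at least $2D$.
Let $\mu$ fit in a $D\times D$ square. Then
$F_{\lambda(B)}F_\mu=F_\nu$ for a $t$-core $\nu$.
\end{lemma}

\begin{proof}
If $I=[a,b)$ is one of the intervals, then $I(x)F_\mu(x)=(x^b-x^a)S_\mu(x)$ has
non-negative coefficients by \eqref{nested}. So $B(x)F_\mu(x)$ has non-negative
integer coefficients. Since $F_\mu(1)=1$, it is congruent to
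$1+x+\dots+x^{t-1}$ modulo $x^t-1$. Hence $B(x)F_\mu(x)=B_1(x)$ for a complete
set of residues $B_1$. Since also $F'_\mu(1)=0$, the sets $B$ and $B_1$ have the
same sum. Take $\nu=\lambda(B_1)$.
\end{proof}

It remains to realize every large size by a set $B$ made of long intervals. As
in the existence proofs for cores (see~\cite{GO}), we use sums of squares.

\begin{lemma}\label{sizes}
Let $L\ge1$, $t\ge125L$ and $n\ge450L^2$. Then there is a balanced set $B$
with $|\lambda(B)|=n$ that is a disjoint union of intervals of length at least
$L$.
\end{lemma}

\begin{proof}
Start with $[0,t)$. Let $I$ and $I+\delta$ be disjoint subintervals of length
$K$, and let $a\in\ZZ$. Translating $I$ by $at$ and $I+\delta$ by $-at$ keeps
the set balanced. By \eqref{size}, it contributes $K(a^2t-a\delta)$ to the
size. The contributions of disjoint pairs of intervals add up.

Choose $k\ge0$ so that $n'=n-2Ltk$ lies in $[450L^2,450L^2+2Lt)$. Choose
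$g'\in[18L,26L)$ with $g'\equiv n'\pmod{8L}$, and define the integer $g$ by
\[
n'=8Lg+(8L+1)g'.
\]
Since $0<(8L+1)g'\le234L^2$, we have $27L\le g\le57L+t/4\le t-34L$. Write
$k=a_1^2+\dots+a_4^2$. We use the following ten pairs.
\begin{enumerate}
\item[(a)] $I=[0,8L)$, $\delta=t-g$ and $a=1$. The contribution is $8Lg$.
\item[(b)] $I=[8L,16L+1)$, $\delta=t-g'$ and $a=1$. The contribution is
$(8L+1)g'$.
\item[(c)] Eight pairs of adjacent intervals of length $L$ that together fill
$[16L+1,32L+1)$, with $\delta=L$ and $a=\pm a_1,\dots,\pm a_4$. The total
contribution is $2Ltk$.
\end{enumerate}
The twenty intervals are disjoint. Their complement in $[0,t)$ consists of
three intervals, of lengths $t-g-32L-1$, $g-g'$ and $g'-16L-1$. Each of these
is at least $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $D=5^j$, and take the $2^j$ partitions $\mu$ of Lemma~\ref{cluster}. By
Lemma~\ref{hooks} they have a common size $n_1\le D^2$. Lemma~\ref{sizes} with
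$L=2D$ gives a set $B$ with $|\lambda(B)|=n-n_1$. By Lemma~\ref{product}, the
products $F_{\lambda(B)}F_\mu$ belong to $2^j$ distinct $t$-cores of size $n$.
These have the same hook lengths by Lemma~\ref{hooks}.
\end{proof}

\begin{corollary}\label{alt}
If $p\ge250\cdot5^j$ and $n\ge2000\cdot25^j$, then $M_p(\Al_n)\ge2^{j-2}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{D} and the hook formula, $\Sy_n$ has $2^j$ characters of
$p$-defect zero with a common degree $d$. Their restrictions to $\Al_n$ have at
least $2^{j-1}$ distinct constituents. These have degree $d$ or $d/2$ and
$p$-defect zero, so they give distinct irreducible Brauer characters.
\end{proof}

\section{Brauer characters of the simple groups of Lie type}\label{lie}

We first explain which estimate is needed for a simple group.

\begin{lemma}\label{factor}
If $S$ is a non-abelian composition factor of $G$, then
$M_p(S)\le|\Out(S)|^2M_p(G)$.
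\end{lemma}

\begin{proof}
We may assume that $M_p(S)>1$ and, passing to a quotient, that $S$ is a direct
factor of a minimal normal subgroup $N$ of $G$. The index of $S$ in
$X=\bN_G(S)/\bC_G(S)$ is at most $|\Out(S)|$. By the proof of
Lemma~\ref{normal}, $X$ has at least $M_p(S)/|\Out(S)|^2$ irreducible Brauer
characters of a common degree that are nontrivial on $S$.

Viewed as characters of $\bN_G(S)$, they lie over characters
$\theta\times1\times\dots\times1$ of $N$ with $\theta\ne1$. An element of $G$
that carries one character of this form to another normalizes $S$. By the
Clifford correspondence, our characters induce to distinct irreducible Brauer
characters of $G$.
\end{proof}

Let $S$ be a simple group of Lie type over $\FF_q$, where $q=\ell^f$ and $\ell$
is prime. For the Suzuki and Ree groups, $q$ is an odd power of $\ell$. Let $n$
be the rank of the ambient algebraic group. Then $|\Out(S)|\le6(n+1)f$.

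\begin{proposition}\label{cross}
For $\ell\ne p$, we have $M_p(S)/|\Out(S)|^2\to\infty$ as $|S|\to\infty$,
uniformly in $p$.
\end{proposition}

\begin{proof}
We may ignore finitely many groups. Write $S=L/\mathbf Z(L)$, where $L$ is of
simply connected type. Let $L^*$ be the dual group and $S^*=[L^*,L^*]$, which is
simple of the dual type.

Let $s\in S^*$ have order prime to $p\ell$. The Lusztig series of $s$ contains
a semisimple character $\chi_s$ of degree $|L^*:\bC_{L^*}(s)|_{\ell'}$, and
$\chi_s$ is trivial on $\mathbf Z(L)$ by \cite[Lemma~4.4]{NT}. By~\cite{BM},
the series of the elements $su$, where $u\in\bC_{L^*}(s)$ is a $p$-element,
form a union of $p$-blocks. All ordinary degrees in these blocks are divisible
by $\chi_s(1)$, and hence so are all Brauer degrees
(see \cite[Proposition~1]{HM}). Thus $\chi_s$ is irreducible modulo $p$.
Elements $s$ that are not conjugate in $L^*$ give different blocks.

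Now let $A\le S^*$ be cyclic of order prime to $p\ell$, and suppose that each
class of $L^*$ meets $A$ in at most $w$ elements. As $\chi_s(1)$ depends only
on $\langle s\rangle$, we get
\begin{equation}\label{cyclic}
M_p(S)\ge\frac{|A|}{w\,d(|A|)}\ge\frac{\sqrt{|A|}}{2w}.
\end{equation}

(i) Suppose that $n\le20$. Either $S^*$ is a Suzuki group, with cyclic
subgroups of orders $q-1$ and $q+\sqrt{2q}+1$, or $S^*$ contains $\SL_2(q)$ or
$\PSL_2(q)$. In both cases $S^*$ has two cyclic $\ell'$-subgroups of coprime
orders at least $(q-1)/2$. Let $A$ be one whose order is prime to $p$. It lies
in a maximal torus of the algebraic group, so we can take $w$ to be the order
of the Weyl group. The assertion follows from \eqref{cyclic}, since
$f\le\log_2q$.

(ii) Suppose that $n>20$. Then $L^*$ is a projective classical group on a space
of dimension at most $2n+1$. Put $k=\lfloor(n+1)/2\rfloor$. Put $q_1=q^2$ in
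the unitary case and $q_1=q$ otherwise. Then $S^*$ contains the image of a
naturally embedded $\SL_k(q_1)$.

For $i\in\{k-1,k\}$, the elements $\zeta\in\FF_{q_1^i}$ of norm $1$ over
$\FF_{q_1}$ form a cyclic subgroup of $\SL_k(q_1)$ of order
$(q_1^i-1)/(q_1-1)$. The two orders are coprime. Choose one that is prime to
$p$, and let $A$ be the image of that subgroup in $S^*$.

The eigenvalues of $\zeta$ include $\zeta$ and $\zeta^{q_1}$. Their ratio
$\zeta^{q_1-1}$ takes each value at most $k$ times, and it equals $1$ if
$\zeta$ acts as a scalar. Hence $|A|\ge q^{k-2}/k$. Conjugate elements of $L^*$
have the same ratios of eigenvalues, so we can take $w=k(2n+1)^2$. Since
$k\ge n/2$, the assertion again follows from \eqref{cyclic}.
\end{proof}

\begin{lemma}\label{defining}
If $\ell=p$, then $M_p(S)\ge2^f/(f+1)$.
\end{lemma}

\begin{proof}
We may assume that $f>1$. For a Suzuki or Ree group, let $Y$ be the natural
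module of dimension $4$, $7$ or $26$. Otherwise let $Y$ be the irreducible
module of highest weight $(p-1)\omega$, where $\omega$ is half the sum of the
positive roots. As $2\omega$ lies in the root lattice, the center acts
trivially on $Y$.

By Steinberg's tensor product and restriction theorems~\cite{Steinberg}, the
products of Frobenius twists $\bigotimes_{i\in I}Y^{[i]}$, for
$I\subseteq\{0,\dots,f-1\}$, are pairwise non-isomorphic irreducible
$S$-modules. They have $f+1$ different dimensions.
\end{proof}

\section{The index of the solvable radical}\label{radical}

A simple group may have no nontrivial irreducible Brauer character that is
invariant under all automorphisms; an example is $\Al_6$ with $p=2$. The
following weaker property is enough for us.

\begin{lemma}\label{extend}
Every non-abelian simple group $S$ has a nontrivial $\theta\in\IBr(S)$ that
extends to its stabilizer in $\Aut(S)$.
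\end{lemma}

\begin{proof}
If $\Out(S)$ is cyclic, any nontrivial $\theta$ will do. So we may assume that
$S$ is of Lie type in characteristic $\ell$ and is not the Tits group. Its
Steinberg character extends to a character $\chi$ of $\Aut(S)$ by~\cite{Feit}.
If $\ell=p$, the Steinberg character is irreducible modulo $p$ and we are done.

Let $\ell\ne p$. The restriction of $\chi$ to a Sylow $\ell$-subgroup of $S$ is
the regular character, so it contains a nontrivial linear character exactly
once. Therefore the reduction of $\chi_S$ has a nontrivial constituent $\theta$
of multiplicity one. Let $I$ be its stabilizer in $\Aut(S)$. A constituent of
the reduction of $\chi_I$ that lies over $\theta$ restricts to a multiple of
$\theta$, and hence to $\theta$.
\end{proof}

\begin{theorem}\label{top}
Suppose that $M_p(G)\le m$ and that all non-abelian composition factors of $G$
have order at most $b$. Then $|G/\bO_\infty(G)|$ is $(m,b)$-bounded.
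\end{theorem}

\begin{proof}
We may assume that $\bO_\infty(G)=1$, so that $G$ acts faithfully on its socle.
It suffices to bound the number $t$ of factors of the socle that are isomorphic
to a given simple group $S$. Let $N\cong S^t$ be their product. Replacing $G$
by $G/\bC_G(N)$, we have $N\le G\le\Aut(S)\wr\Sy_t$.

Take $\theta$ as in Lemma~\ref{extend}, with stabilizer $I$. For
$J\subseteq\{1,\dots,t\}$, let $\theta_J\in\IBr(N)$ be equal to $\theta$ on the
factors in $J$ and trivial on the others. Its stabilizer in $\Aut(N)$ is
\[
(I\wr\Sy_{|J|})\times(\Aut(S)\wr\Sy_{t-|J|}).
\]
The $|J|$-th tensor power of a module extending $\theta$ to $I$ shows that
$\theta_J$ extends to this group. So $\theta_J$ extends to its stabilizer $G_J$
in $G$, and $G$ has an irreducible Brauer character of degree
$|G:G_J|\,\theta(1)^{|J|}$ lying over $\theta_J$.

Subsets in different $G$-orbits give different characters, and $|G:G_J|$
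divides $|\Out(S)|^t\,t!$. By Lemma~\ref{BP} there is $c=c(b)>0$ with
\[
2^{ct}\le m(t+1)\,d(|\Out(S)|^t\,t!).
\]
Lemma~\ref{numbers}(i) now bounds $t$.
\end{proof}

\section{Solvable groups}\label{solvable}

Let $H$ be solvable and $V$ a faithful irreducible $\FF_rH$-module, where
$r\ne p$ is prime. Then $U=\Irr(V)$ is also faithful and irreducible. Write
$U=W_1\oplus\dots\oplus W_l$, where $H$ permutes the summands transitively and
the stabilizer of $W_1$ induces a primitive group $X$ on $W_1$. Let $Q$ be the
permutation group induced on the summands, and put $q=|W_1|=r^a$. We view $H$
as a subgroup of $X\wr Q$. The \emph{support} of a vector in $U$ is the set of
indices of its nonzero components.

\begin{proposition}\label{irreducible}
Suppose that $M_p(V\rtimes H)\le m$. Then:
\begin{enumerate}
\item[(i)] $l$ and $(q-1)_{p'}$ are $m$-bounded;
\item[(ii)] $H$ has a normal abelian $p$-subgroup of $m$-bounded index that is
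generated by at most $l$ elements;
\item[(iii)] either $q$ is $m$-bounded, or $X\le\GaL_1(q)$ and $p\nmid a$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{orbits}, $H$ has at most $m$ orbits of each size on $U$. Let
$\sigma$ be the number of distinct orbit sizes. Considering supports and using
Lemma~\ref{BP}, we obtain an absolute constant $c>0$ with
\begin{equation}\label{many}
2^{cl}\le m\sigma.
\end{equation}

Suppose first that $q$ is $m$-bounded. Then so is $|X|$, and
$\sigma\le d(|X|^l\,l!)$. By \eqref{many} and Lemma~\ref{numbers}(i), $l$ is
$m$-bounded. Hence so is $|H|$, and all assertions hold. From now on we may
assume that $q$ is as large as we wish in terms of $m$.

The $H$-orbit of $0\ne w\in W_1$ has size $l\,|w^X|$ and meets $W_1$ in $w^X$.
So $X$ has at most $1+m\,d(|X|)$ orbits on $W_1$. By Lemma~\ref{seager}(i) this
is $O(mq^{1/4})$. Lemma~\ref{seager}(ii) then allows us to assume that
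$X\le\GaL_1(q)$. Put
\[
T=H\cap(\FF_q^\times)^l,\qquad B=H\cap\GaL_1(q)^l,\qquad h=|H:T|.
\]
Both subgroups are normal in $H$. The group $B/T$ embeds in $(\ZZ/a\ZZ)^l$, and
$|H:B|\le3^l$. In particular $h\le(3a)^l$.

Let $J\subseteq\{1,\dots,l\}$, and let $\tau_J$ be the order of the projection
of $T$ to the coordinates in $J$. Then $i_J=(q-1)^{|J|}/\tau_J$ is an integer. A
vector with support $J$ has a $T$-orbit of size $\tau_J$. So its $H$-orbit has
size
\begin{equation}\label{orbitsize}
e\tau_J=e\,(q-1)^{|J|}/i_J\quad\text{for some divisor $e$ of $h$.}
\end{equation}
The $(q-1)^{|J|}$ vectors with support $J$ therefore lie in at most $mh$
orbits, each of size at most $h\tau_J$. This gives
\begin{equation}\label{index}
i_J\le mh^2.
\end{equation}
By Lemma~\ref{normal} we also have $|T|_{p'}\le mh^2$. Taking
$J=\{1,\dots,l\}$, we find that
\begin{equation}\label{pprime}
\bigl((q-1)_{p'}\bigr)^l\le m^2h^4.
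\end{equation}
Thus $(q-1)_{p'}\le m^2(3a)^4$. If $p\mid a$, then Lemma~\ref{numbers}(ii)
gives $\sqrt q-1\le81m^2(\log_2q)^5$, which is false for large $q$. This proves
(iii).

Now $B/T$ is a normal abelian $p'$-subgroup of $H/T$ of index at most $3^l$. By
Lemma~\ref{normal}, $|B/T|\le9^lm$, and so $h\le27^lm$. Then \eqref{pprime}
gives $(q-1)_{p'}\le27^4m^6$.

In particular, $q-1$ has an $m$-bounded number of prime divisors. Each $i_J$ is
a product of powers of these primes, and $i_J\le27^{2l}m^3$ by \eqref{index}.
So the number of values of $i_J$ is at most a polynomial in $l$ that depends
only on $m$. Also $d(h)=2^{o(l)}$ for fixed $m$. It follows from
\eqref{orbitsize} that $\sigma=2^{o(l)}$, at a rate depending only on $m$. By
\eqref{many}, $l$ is $m$-bounded, which proves (i).

Hence $h$ and $|T|_{p'}$ are $m$-bounded, and $\bO_p(T)$ is the subgroup
required in (ii).
\end{proof}

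Let $G$ be solvable with $\bO_p(G)=1$. By Gasch\"utz's theorem
\cite[Theorem~1.12]{MW},
\begin{equation}\label{gaschutz}
G/\Phi(G)\cong V\rtimes H,\qquad V=\bF(G)/\Phi(G)=V_1\oplus\dots\oplus V_s.
\end{equation}
Here $H\cong G/\bF(G)$ acts faithfully on $V$, and the $V_i$ are irreducible of
characteristics different from $p$. Put $H_i=H/\bC_H(V_i)$. Each
$V_i\rtimes H_i$ is a quotient of $G$, so Proposition~\ref{irreducible} applies
to it.

\begin{lemma}\label{finite}
Let $G$ be solvable with $\bO_p(G)=1$ and $M_p(G)\le m$. Suppose that
$|V_i|\le b$ for all $i$, or that $G$ has exponent at most $b$. Then $|G|$ is
$(m,b)$-bounded.
\end{lemma}

\begin{proof}
In the second case, Proposition~\ref{irreducible} bounds $|H_i|$, and
$|V_i|\le m|H_i|^2$ by Lemma~\ref{orbits}. So it is enough to treat the first
case.

Then $|H|$ divides $(b!)^s$, while $H$ has at least $2^s$ orbits on $\Irr(V)$.
Thus $2^s\le m\,d((b!)^s)$, which bounds $s$ and hence $|G:\bF(G)|$. By
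Lemma~\ref{normal}, the ordinary character degrees of the $p'$-group $\bF(G)$
have bounded multiplicities. The theorem for ordinary characters quoted in the
introduction \cite{Jaikin,Moreto,Craven} bounds $|\bF(G)|$.
\end{proof}

In general we have no bound on the number $s$ of summands. This is the main
difference from~\cite{MN}, where $s$ is at most the number of Brauer
characters. The next lemma gets around it by showing that almost all summands
are of a very simple kind.

\begin{lemma}\label{metabelian}
Let a $p$-group $P$ act faithfully on a direct sum $V$ of irreducible modules
over prime fields of characteristics different from $p$. If
$M_p(V\rtimes P)\le m$, then $P$ has a metabelian subgroup of $m$-bounded
index.
\end{lemma}

\begin{proof}
Write $\Irr(V)=\bigoplus U_i$ with $U_i$ irreducible, and put
$P_i=P/\bC_P(U_i)$. Orbit sizes on $\Irr(V)$ are powers of $p$, and each occurs
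at most $m$ times. Summing a geometric series, we see that every nonempty
$P$-invariant set $O\subseteq\Irr(V)$ contains an orbit of size at least
$|O|/(2m)$.

Let $l_0$ and $q_0$ be the bounds for $l$ and $q$ in
Proposition~\ref{irreducible}(i) and (iii), and put
$C=\max(l_0^2,q_0^{l_0})$. Call an index $i$ \emph{bad} if $U_i$ contains two
disjoint nonempty $P$-invariant subsets whose sizes differ by a factor of at
most $C$.

\medskip
\textbf{Claim 1}: The number $u$ of bad indices is $m$-bounded.
\medskip

Choose one of the two subsets for each bad index, and $\{0\}$ for every other
index. The products of these choices are $2^u$ disjoint invariant sets, with
sizes between $z$ and $C^uz$ for some $z$. So there are $2^u$ orbits whose
sizes are powers of $p$ between $z/(2m)$ and $C^uz$. Hence
$2^u\le m(1+\log_2(2mC^u))$, and the claim follows.

\medskip
\textbf{Claim 2}: If $i$ is not bad, then $P_i$ is metabelian.
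\medskip

Let $l,q,a,X,Q$ be the data attached to $U_i$. If $q\le q_0$, then $\{0\}$ and
$U_i\setminus\{0\}$ show that $i$ is bad. So $X\le\GaL_1(q)$ and $p\nmid a$.
Being a $p$-group, $X$ is then cyclic.

Suppose that $Q$ has two orbits on the $2$-element subsets of $\{1,\dots,l\}$.
The vectors with support in these orbits form two disjoint invariant sets with
sizes between $(q-1)^2$ and $l^2(q-1)^2$, so $i$ is bad. Therefore either
$l=1$, or both $l$ and $l(l-1)/2$ are powers of $p$. This forces $l\le3$. So
the $p$-group $Q$ is cyclic, and $P_i\le X\wr Q$ is metabelian.

\medskip
For each bad $i$, Proposition~\ref{irreducible}(ii) gives an abelian subgroup
of $m$-bounded index in $P_i$. By Claim~1, the intersection of their preimages
has $m$-bounded index in $P$. By Claim~2, it embeds in a direct product of
metabelian groups.
\end{proof}

\begin{theorem}\label{solv}
If $G$ is solvable with $\bO_p(G)=1$ and $M_p(G)\le m$, then $G/\bF(G)$ has a
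metabelian $p$-subgroup of $m$-bounded index.
\end{theorem}

\begin{proof}
Use the notation of \eqref{gaschutz}. By Proposition~\ref{irreducible}(ii),
each $H_i$ has a normal $p$-subgroup of $m$-bounded index. As $H$ embeds in
$\prod H_i$, the group $H/\bO_p(H)$ has $m$-bounded exponent. By
Lemma~\ref{finite} it has $m$-bounded order. So $M_p(V\rtimes\bO_p(H))$ is
$m$-bounded by Lemma~\ref{normal}, and we can apply Lemma~\ref{metabelian} to
$\bO_p(H)$.
\end{proof}

\section{Proofs of Theorems~\ref{A}, \ref{B} and~\ref{C}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $j$ be the least integer with $2^{j-2}>4m$, and put
$p_0(m)=250\cdot5^j$. Let $S$ be a non-abelian composition factor of $G$. We
claim that $|S|$ is $m$-bounded. By Lemma~\ref{factor},
$M_p(S)\le m|\Out(S)|^2$.

Under either hypothesis, $S$ is not of Lie type in characteristic $p$. If $S$
is of Lie type in another characteristic, the claim follows from
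Proposition~\ref{cross}. Let $S=\Al_n$ with $n\ge7$, so that $M_p(S)\le4m$. If
$p\ge p_0(m)$, then $n<2000\cdot25^j$ by Corollary~\ref{alt}. Otherwise $G$ is
$p$-solvable and $n<p<p_0(m)$. Only finitely many simple groups remain, and the
claim is proved.

By Theorem~\ref{top}, $R=\bO_\infty(G)$ has $m$-bounded index. So $M_p(R)$ is
$m$-bounded by Lemma~\ref{normal}. Moreover $\bO_p(R)=1$ and $\bF(R)=\bF(G)$.
Theorem~\ref{solv} gives a metabelian $p$-subgroup of $m$-bounded index in
$G/\bF(G)$. Its normal core has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $S$ be a composition factor of $G$ of Lie type over $\FF_{p^f}$. The rank
$n$ of its ambient algebraic group is bounded in terms of $\rho$. By
Lemmas~\ref{factor} and~\ref{defining},
\[
2^f/(f+1)\le36m(n+1)^2f^2.
\]
So $|S|$ is $(p,m,\rho)$-bounded. The alternating factors are bounded by
hypothesis, and the other factors of Lie type are bounded by
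Lemma~\ref{factor} and Proposition~\ref{cross}. We conclude as in the last
paragraph of the preceding proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Assume (ii), and let $G$ satisfy the hypotheses of Theorem~\ref{B}. In this
proof, bounds may depend on $p$, $m$ and $\rho$. We have just seen that
$|G:\bO_\infty(G)|$ is bounded, so by Lemma~\ref{normal} we may assume that $G$
is solvable.

By Proposition~\ref{irreducible}(i), each summand $V_i$ in \eqref{gaschutz} has
order $r^{al}$, where $l$ and $(r^a-1)_{p'}$ are bounded. Then $(r-1)_{p'}$ is
bounded, so $r$ is bounded by (ii). Lemma~\ref{numbers}(iii) bounds $a$. Thus
$|V_i|$ is bounded, and Lemma~\ref{finite} bounds $|G|$.

Conversely, let $r=cp^a+1$ be prime with $a\ge1$. The Frobenius group
$C_r\rtimes C_{p^a}$ has no nontrivial normal $p$-subgroup and has exactly
$c+1$ irreducible Brauer characters. So (i) implies that there are only
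finitely many such $r$ for each $c$.
\end{proof}

\section{Examples and open questions}\label{examples}

For a Fermat prime $r=2^e+1$, let $E_r=C_r\rtimes C_{r-1}$ be the affine group
of $\FF_r$. The next result concerns the word ``metabelian'' in
Theorem~\ref{A} and in the class size version of \cite[Question~9.2]{MN}.

\begin{proposition}\label{fermat}
Let $r_i=2^{e_i}+1$, for $1\le i\le s$, be Fermat primes with $e_1\ge2$ and
$e_{i+1}\ge8e_i$.
\begin{enumerate}
\item[(i)] The group $G=\prod_iE_{r_i}\wr C_2$ has $\bO_2(G)=1$ and
$M_2(G)=1$. Every abelian subgroup of $G/\bF(G)$ has index at least $2^s$.
\item[(ii)] The group $G=\prod_iE_{r_i}\wr\Sy_3$ has $\bO_2(G)=1$, and its
$2$-regular classes have pairwise distinct sizes. Every metabelian subgroup of
$G/\bF(G)$ has index at least $2^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\bF(G)$ is the product of the translation subgroups, so
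$\bO_2(G)=1$. The quotient $G/\bF(G)$ is the product of the non-abelian groups
$C_{r_i-1}\wr C_2$ in (i), and of the non-metabelian groups
$C_{r_i-1}\wr\Sy_3$ in (ii). Projecting to the factors gives the assertions on
indices.

(i) The irreducible $2$-Brauer characters of $E_r\wr C_2$ correspond to its
orbits on $\Irr(C_r^2)$. Their degrees are $1$, $2^{e+1}$ and $2^{2e}$. Since
$e_{i+1}-1>2(e_1+\dots+e_i)$, the products of such degrees over the $s$ factors
are pairwise distinct.

(ii) The group $E_r\wr\Sy_3$ has six $2$-regular classes. Four lie in the base
group and have centralizers of order $r^3(r-1)^b\,b!\,(3-b)!$, where
$0\le b\le3$. The other two lie over a $3$-cycle and have centralizers of order
$3r(r-1)^b$, where $0\le b\le1$.

Let $g\in G$ be $2$-regular. The $r_i$-part of $|\bC_G(g)|$ shows to which of
the two kinds the $i$-th component of $g$ belongs. As $b!\,(3-b)!$ always has
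$2$-part $2$, the $2$-part of $|\bC_G(g)|$ then determines $\sum b_ie_i$. Since
$e_{i+1}>3(e_1+\dots+e_i)$, this sum determines every $b_i$, and hence the
class of $g$.
\end{proof}

So a proof of the metabelian conclusion for class sizes would show that there
are only finitely many Fermat primes. For Brauer degrees,
Theorem~\ref{solv} gives that conclusion for all solvable groups
unconditionally. We do not know whether the largest multiplicity of a
$p$-regular class size bounds $|G/\bO_\infty(G)|$ when $\bO_p(G)=1$.

By Theorem~\ref{B}, a family of counterexamples to the Brauer degree version of
\cite[Question~9.2]{MN} must involve alternating groups of unbounded degree or
classical groups of unbounded rank in characteristic $p$. Our construction of
cores yields only boundedly many characters when $p$ is fixed. We therefore
ask the following.

\begin{question}
Let $p$ be a fixed prime. Does $M_p(\Al_n)$ tend to infinity with $n$? Does
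$M_p(\mathrm{PSp}_{2n}(p))$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BP} L.~Babai and L.~Pyber, Permutation groups without exponentially
many orbits on the power set, \emph{J. Combin. Theory Ser. A} \textbf{66}
(1994), 160--168.

\bibitem{BM} M.~Brou\'e and J.~Michel, Blocs et s\'eries de Lusztig dans un
groupe r\'eductif fini, \emph{J. Reine Angew. Math.} \textbf{395} (1989),
56--67.

\bibitem{Craven} D.\,A.~Craven, Symmetric group character degrees and hook
numbers, \emph{Proc. London Math. Soc.} (3) \textbf{96} (2008), 26--50.

\bibitem{Feit} W.~Feit, Extending Steinberg characters, \emph{Contemp. Math.}
\textbf{153} (1993), 1--9.

\bibitem{GKS} F.~Garvan, D.~Kim and D.~Stanton, Cranks and $t$-cores,
\emph{Invent. Math.} \textbf{101} (1990), 1--17.

\bibitem{GO} A.~Granville and K.~Ono, Defect zero $p$-blocks for finite simple
groups, \emph{Trans. Amer. Math. Soc.} \textbf{348} (1996), 331--347.

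\bibitem{HM} G.~Hiss and G.~Malle, Low-dimensional representations of special
unitary groups, \emph{J. Algebra} \textbf{236} (2001), 745--767.

\bibitem{Jaikin} A.~Jaikin-Zapirain, On two conditions on characters and
conjugacy classes in finite soluble groups, \emph{J. Group Theory} \textbf{8}
(2005), 267--272.

\bibitem{Landau} E.~Landau, \"Uber die Klassenzahl der bin\"aren quadratischen
Formen von negativer Discriminante, \emph{Math. Ann.} \textbf{56} (1903),
671--676.

\bibitem{MW} O.~Manz and T.\,R.~Wolf, \emph{Representations of solvable
groups}, Cambridge University Press, 1993.

\bibitem{Moreto} A.~Moret\'o, Complex group algebras of finite groups: Brauer's
Problem~1, \emph{Adv. Math.} \textbf{208} (2007), 236--248.

\bibitem{MN} A.~Moret\'o and H.\,N.~Nguyen, Variations of Landau's theorem for
$p$-regular and $p$-singular conjugacy classes, \emph{Israel J. Math.}
\textbf{212} (2016), 961--987.

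\bibitem{Navarro} G.~Navarro, \emph{Characters and blocks of finite groups},
Cambridge University Press, 1998.

\bibitem{NT} G.~Navarro and P.\,H.~Tiep, Characters of relative $p'$-degree
over normal subgroups, \emph{Ann. of Math.} (2) \textbf{178} (2013),
1135--1171.

\bibitem{RS} J.~Rosenblatt and P.\,D.~Seymour, The structure of homometric
sets, \emph{SIAM J. Algebraic Discrete Methods} \textbf{3} (1982), 343--350.

\bibitem{Seager} S.\,M.~Seager, The rank of a finite primitive solvable
permutation group, \emph{J. Algebra} \textbf{105} (1987), 389--394.

\bibitem{Steinberg} R.~Steinberg, Representations of algebraic groups,
\emph{Nagoya Math. J.} \textbf{22} (1963), 33--56.

\end{thebibliography}

\end{document}
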